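\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}

\title{A sharp straightness condition and the bound states of a
$\delta$ interaction supported by a curve in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider a $\delta$ interaction of
constant strength on an arbitrary infinite, locally rectifiable
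curve in $\R^3$, under a semiboundedness assumption alone. We find a
necessary and sufficient condition for the essential spectrum to be
that of a straight line. Every non-straight curve which satisfies it
has an isolated eigenvalue below the threshold; no smoothness,
chord--arc bound or decay rate is needed. For regular curves we also
decide when the number of eigenvalues is finite and find their
accumulation rate, which depends on both curvature and torsion.}
\end{quote}

\section{Introduction}

A bend in a quantum wire can trap a particle even if tunneling out
of the wire is allowed. For a $\delta$ interaction on a planar curve
this was proved by Exner and Ichinose \cite{EI}. For a curve
$\Gamma\subset\R^3$ the interaction is more singular, being modeled
on the two-dimensional point interaction \cite{AGHH}, and the
corresponding theorem is due to Exner and Kondej \cite{EK1}. They
consider a $C^1$, piecewise $C^2$ curve such that the ratio of chord
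to arc is bounded from below and tends to one at infinity at a
prescribed rate; according to their estimate, a curvature
$\mathcal{O}(|s|^{-\beta})$ with $\beta>5/4$ gives this rate. The
essential spectrum is then the halfline $[\zeta_0,\infty)$ of the
straight wire, and unless $\Gamma$ is straight there is an
eigenvalue below $\zeta_0$.

Later work treated the strong-coupling limit for smooth curves
\cite{EK2} and the spectral theory of loops \cite{BFKLR}; see also
the review \cite{Ex}. To our knowledge, it has not been determined
which hypotheses the existence theorem really needs, nor when the
number of bound states of an infinite wire is finite. These are the
questions we address.

The answers are given in terms of a function $W\ge0$ on the curve.
It is a weighted average of the amount by which the length of
$\Gamma$ in a ball centered at $\gamma(s)$ exceeds the diameter of
the ball. We construct the Hamiltonian for every locally rectifiable
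curve, assuming only a lower bound on the energy. Our main result,
Theorem~\ref{main}, says that the essential spectrum is
$[\zeta_0,\infty)$ \emph{if and only if} $W$ vanishes at infinity in
a certain local norm, and that every such curve other than a line has
a bound state. The norm is dual to the energy and lies between the
local $L^1$ and $L^2$ norms. Thus for all but very wild curves the
criterion is purely geometric,
$$ \int_n^{n+1}W(s)\,ds\to0 \quad\mathrm{as}\quad |n|\to\infty\,, $$
and a counterexample shows that this simpler form cannot hold in
general. For piecewise smooth curves, possibly with infinitely many
corners, the criterion says that distant chords of bounded length
are asymptotically as long as their arcs. If it fails, there may be
no isolated eigenvalue at all (Section~\ref{chords}).

In Section~\ref{number} we count the eigenvalues at a fixed
coupling. Their number is finite if the curvature does not exceed
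$1/|s|$ at large distances, and both the power and the constant are
optimal. For a slower decay we find the accumulation rate. Torsion
weakens the binding, and a single curve can have finitely many bound
states at weak coupling and infinitely many at strong coupling.

As in \cite{EK1}, we start from a Krein-type resolvent formula in the
spirit of Posilicano \cite{Po}. The positivity of the kernel
describing the bending, and its use with a slowly varying trial
function, are taken from \cite{EI,EK1}. The Hilbert--Schmidt
estimates of those papers are not available here, since the bending
term need not even be bounded. We work with quadratic forms instead,
and treat low and high momenta by different arguments.

\section{Singular perturbation on a rectifiable curve}

Let $\Gamma$ be given by a Lipschitz map $\gamma:\R\to\R^3$ with
$|\gamma'|=1$ a.e. We do not require $\gamma$ to be injective. Put
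$$ \sigma=|s-s'|\,,\quad \rho=\rho(s,s')=|\gamma(s)-\gamma(s')|\le\sigma\,,
\quad I_n=[n,n+1]\,,\quad d_{nm}=\rho(n,m)\,. $$
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\R)$, and
$c,C$ are positive constants which may change from line to line. For
$\kappa>0$ let
$$ g_\kappa(r)=\frac{\e^{-\kappa r}}{r}\,,\qquad
\omega_\kappa(r)=-g'_\kappa(r)=\frac{(1+\kappa r)\,\e^{-\kappa r}}{r^2}
\le\frac1{r^2}\,. $$
The function $\omega_\kappa(r)$ decreases in both $r$ and $\kappa$.
The bending is described by
$$ b_\kappa(s,s')=g_\kappa(\rho)-g_\kappa(\sigma)
=\int_\rho^\sigma\omega_\kappa(r)\,dr\,,\qquad
W_\kappa(s)=\int_\R b_\kappa(s,s')\,ds'\,. $$
Both quantities take values in $[0,\infty]$ and decrease with
$\kappa$. We abbreviate $W:=W_1$. If $\ell(s,R)\ge2R$ is the measure
of $\{s':\rho(s,s')<R\}$, then
\begin{equation}\label{excess}
W_\kappa(s)=\int_0^\infty\big(\ell(s,R)-2R\big)\,\omega_\kappa(R)\,dR\,.
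\end{equation}

The coupling parameter $\alpha\in\R$ enters through
$$ \kappa_0=2\,\e^{-2\pi\alpha+\psi(1)}\,,\qquad \zeta_0=-\kappa_0^2\,, $$
where $-\psi(1)$ is Euler's constant; large $\alpha$ means weak
coupling. With $p=-i\,d/ds$ we define
$$ L_\kappa=\ln\frac{p^2+\kappa^2}{\kappa_0^2}\,,\qquad
q_\kappa(\phi,f)=(L_\kappa\phi,f)-B_\kappa(\phi,f)\,, $$
where $B_\kappa(\phi,f)=\iint b_\kappa(s,s')\,\overline{\phi(s')}f(s)\,ds\,ds'$,
and we write $q_\kappa[f]=q_\kappa(f,f)$. In the notation of
\cite{EK1}, $q_\kappa$ is the form of $4\pi(\alpha-\mathbf{Q}^\kappa)$.
Our only standing assumption is the following.
\begin{description}
\item{(b)} There are $\lambda>\kappa_0$ and $c>0$ such that
$q_\lambda[f]\ge c\|f\|^2$ for all nonnegative $f\in H^1(\R)$ of
compact support.
\end{description}

\begin{remark}
{\rm The form $q_\lambda[f]$ depends on $\alpha$ through the term
$4\pi\alpha\|f\|^2$. Hence (b) holds exactly for $\alpha>\alpha_*$,
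with some $\alpha_*=\alpha_*(\Gamma)\in[-\infty,\infty]$. In the form
description of the interaction \cite{Te}, the energy of the function
$G_\lambda f$ introduced in the next section is
$(4\pi)^{-1}q_\lambda[f]-\lambda^2\|G_\lambda f\|^2_{L^2(\R^3)}$. If
$\alpha<\alpha_*$, then $q_\lambda$ takes negative values for all
large $\lambda$, so the energy is unbounded from below. Thus, apart
from the single value $\alpha_*$, assumption (b) just expresses
semiboundedness.}
\end{remark}

\begin{lemma}\label{geom}
Assume (b) and let $\kappa,\kappa'>0$.
\begin{description}
\item{(i)} The number of $m\in\Z$ for which $\gamma(m)$ lies in a unit
ball is bounded uniformly in the ball. Consequently
$|\gamma(s)|\to\infty$ as $|s|\to\infty$, $\ell(s,R)\le C(1+R)^3$, and
$\int\e^{-\kappa\rho}ds'$ and $\sum_m\e^{-\kappa d_{nm}}$ are bounded.
\item{(ii)} The function
$\nu_\kappa(s)=\int_0^\infty(\ell(s,R)-2R)\,\e^{-\kappa R}dR$ is bounded, and
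\begin{equation}\label{Wdiff}
W_\kappa\le W_{\kappa'}+\tfrac12(\kappa'^2-\kappa^2)\,\nu_\kappa
\quad\mathrm{if}\quad\kappa<\kappa'\,.
\end{equation}
For any $\kappa,\kappa'$ and $\varepsilon>0$ we have
$\nu_\kappa+W_\kappa\le C_\varepsilon W_{\kappa'}+\varepsilon$.
\item{(iii)} $\sup_n\int_{I_n}W_\kappa\,ds<\infty$.
\end{description}
\end{lemma}
\begin{proof}
Let $F$ be the union of $N$ of the intervals $I_m$. Applying (b) to
$f=(1-\dist(\cdot,F))_+$ we get
\begin{equation}\label{FF}
\iint_{F\times F}b_\lambda\le(L_\lambda f,f)\le C\|f\|^2_{H^1}\le CN\,.
\end{equation}
Suppose that the corresponding points $\gamma(m)$ lie in a unit ball.
Then $\rho\le4$ on $F\times F$, so that
$b_\lambda\ge g_\lambda(4)-g_\lambda(5)$ on the squares
$I_m\times I_{m'}\subset F\times F$ with $|m-m'|\ge6$. Hence
$N(N-11)\le CN$, which proves (i).

Inequality (\ref{Wdiff}) follows from (\ref{excess}) and
\begin{equation}\label{omdiff}
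\omega_\kappa(R)-\omega_{\kappa'}(R)=\int_\kappa^{\kappa'}t\,\e^{-tR}\,dt\,.
\end{equation}
By (i), $\nu_\kappa$ is bounded and the contribution of large $R$ to
it is uniformly small. For bounded $R$ we have
$\e^{-\kappa R}\le C\omega_{\kappa'}(R)$. This gives (ii).

Finally, $\iint_{I_n\times I_m}b_\lambda\le C\e^{-\lambda d_{nm}}$. For
$d_{nm}\le3$ this is (\ref{FF}) with $N\le2$, and otherwise it follows
from $b_\lambda\le g_\lambda(\rho)$. Summation over $m$ and (ii) give (iii).
\end{proof}

By (iii) and the inequality
$\sum_n\sup_{I_n}|f|^2\le C\|f\|_{H^1}^2$, the forms $q_\kappa$ are
continuous on $H^1(\R)$. The formula
$\int_\R g_\kappa(|u|)(1-\cos pu)\,du=\ln(1+p^2/\kappa^2)$ gives
\begin{align}
q_\kappa[f]&=(L_\kappa f,f)-\int W_\kappa|f|^2
+\frac12\iint b_\kappa\,|f(s)-f(s')|^2 \label{q1}\\
&=\int\Big(2\ln\frac{\kappa}{\kappa_0}-W_\kappa\Big)|f|^2
+\frac12\iint g_\kappa(\rho)\,|f(s)-f(s')|^2\,. \label{q2}
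\end{align}
In particular $q_\kappa[\,|f|\,]\le q_\kappa[f]$, so the inequality in
(b) extends to all of $H^1(\R)$.

The next lemma provides a geometric test for (b). It applies, in
particular, whenever $W$ is bounded. The underlying estimate is a
version of the logarithmic Sobolev inequality for $\ln|p|$,
cf.~\cite{Be}.

\begin{lemma}\label{expint}
If $\,\sup_n\int_{I_n\cap\{W>M\}}\e^{W/2}ds\to0$ as $M\to\infty$, then
(b) holds for every $\alpha\in\R$.
\end{lemma}
\begin{proof}
Sobolev's embedding on unit intervals gives
$\sum_n\|f\|^2_{L^4(I_n)}\le C\|f\|^2_{H^{1/4}}$. By the Schwarz inequality,
$$ \int\e^{W/4}|f|^2\le\e^{M/4}\|f\|^2+o(1)\,\|f\|^2_{H^{1/4}}
\quad\mathrm{as}\quad M\to\infty\,. $$
Given $\varepsilon>0$, we thus have
$\e^{W/4}\le\varepsilon\,(p^2+\lambda^2)^{1/4}$ in the form sense for
all large $\lambda$. The logarithm is operator monotone, so
$W\le4\ln\varepsilon+\ln(p^2+\lambda^2)$. Since
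$B_\lambda(f,f)\le\int W|f|^2$ for $\lambda\ge1$, we obtain
$q_\lambda[f]\ge-(4\ln\varepsilon+2\ln\kappa_0)\|f\|^2$, and it remains
to take $\varepsilon$ small.
\end{proof}

\section{The resolvent formula}

Assume (b). Let $R_\kappa=(-\Delta+\kappa^2)^{-1}$ in $L^2(\R^3)$ and
$$ (G_\kappa f)(x)=\frac1{4\pi}\int_\R g_\kappa(|x-\gamma(s)|)f(s)\,ds\,. $$
The kernel of $G_\kappa^*G_\kappa$ is $\e^{-\kappa\rho}/8\pi\kappa$, so
$G_\kappa:L^2(\R)\to L^2(\R^3)$ is bounded by Lemma~\ref{geom}(i) and
Schur's test.

For any $0<\kappa<\lambda$ put $\mu=\lambda^2-\kappa^2$ and
$D=I-\mu R_\lambda$. This operator is positive and boundedly
invertible. By the resolvent identity $D^{-1}G_\lambda=G_\kappa$, and
$$ K:=4\pi\mu\,G_\lambda^*D^{-1}G_\lambda\ge0 $$
has the kernel $(g_\kappa-g_\lambda)(\rho)$. Since $L_\lambda-L_\kappa$
has the kernel $(g_\kappa-g_\lambda)(\sigma)$, we find
\begin{equation}\label{qK}
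q_\kappa[f]=q_\lambda[f]-(Kf,f)\,.
\end{equation}
Hence (b) persists if $\lambda$ is increased, and the norms
$q_\lambda[f]^{1/2}$ for different admissible $\lambda$ are equivalent.
By (\ref{omdiff}), the kernel of $K$ and its $s$-derivative are bounded
by $C\e^{-\kappa\rho}$. Therefore
\begin{equation}\label{Ksmooth}
K:\ L^2(\R)\to H^1(\R)\quad\mbox{is bounded.}
\end{equation}

Fix $\lambda$ as in (b). Let $\h$ be the completion of $H^1(\R)$ in the
norm $\|f\|_\h=q_\lambda[f]^{1/2}$, and let $J:\h\to L^2(\R)$ be the
continuous extension of the inclusion. As in \cite{AE}, we need not
ask whether the form is closable. We define $H=H_{\alpha,\Gamma}$ by
\begin{equation}\label{krein}
(H+\lambda^2)^{-1}=R_\lambda+4\pi\,G_\lambda JJ^*G_\lambda^*\,.
\end{equation}
The right-hand side is bounded, positive and injective, so $H$ is
self-adjoint and $H\ge-\lambda^2$. Moreover,
$G_\lambda^*(-\Delta+\lambda^2)u=u\circ\gamma$ for $u\in H^2(\R^3)$, and
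therefore $Hu=-\Delta u$ if such a $u$ vanishes on $\Gamma$. For the
curves of \cite{EK1} we have
$4\pi JJ^*=(\alpha-\mathbf{Q}^\lambda)^{-1}$. Then (\ref{krein}) is the
resolvent formula of that paper, and $H$ is the operator
$-\Delta_{\gamma,\alpha}$ described there by boundary conditions.

We denote by $N_-(\cdot)$ the supremum of the dimensions of subspaces
on which a form, or the form of an operator, is negative definite.
For $q_\kappa$ these are subspaces of $H^1(\R)$. By (\ref{qK}), the
bounded operator $A_\kappa=I-J^*KJ$ represents $q_\kappa$ in $\h$.

\begin{proposition}\label{BS}
The operator $H$ does not depend on the choice of $\lambda$. For every
$\kappa>0$ we have $N_-(H+\kappa^2)=N_-(q_\kappa)$. For
$0<\kappa<\lambda$, the point $-\kappa^2$ belongs to $\sigma(H)$ if and
only if $0\in\sigma(A_\kappa)$.
\end{proposition}
\begin{proof}
Let $\kappa<\lambda$ and $X=(4\pi\mu)^{1/2}D^{-1/2}G_\lambda J$. Then
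$$ (H+\kappa^2)(H+\lambda^2)^{-1}=D^{1/2}(I-XX^*)D^{1/2}\,,\qquad
I-X^*X=A_\kappa\,. $$
The spectral claims follow because $XX^*$ and $X^*X$ are unitarily
equivalent on the complements of their kernels. If (b) holds with
$\kappa$ as well, we invert this identity using
$(I-XX^*)^{-1}=I+XA_\kappa^{-1}X^*$ and get
$$ (H+\kappa^2)^{-1}=R_\kappa+4\pi\,G_\kappa JA_\kappa^{-1}J^*G_\kappa^*\,. $$
This is (\ref{krein}) built from $q_\kappa$. Finally, for
$\kappa\ge\lambda$ both numbers $N_-$ vanish.
\end{proof}

\section{Curvature-induced bound states}

Throughout this section we assume (b). We begin with the binding
mechanism of \cite{EI,EK1}, which requires nothing more. If
$\kappa^2=\kappa_0^2+\eta^2$, then $\ln(1+x)\le\min\{x,\sqrt x\}$ gives
\begin{equation}\label{slow}
\max\big\{(L_\kappa\phi,\phi),\,\|L_\kappa\phi\|^2\big\}\le
\kappa_0^{-2}\big(\|\phi'\|^2+\eta^2\|\phi\|^2\big)\,.
\end{equation}

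\begin{lemma}\label{below}
If $\Gamma$ is not a straight line, then $\inf\sigma(H)<\zeta_0$.
\end{lemma}
\begin{proof}
For $\phi(s)=\e^{-\eta|s|}$ we get
$q_\kappa[\phi]\le2\eta\kappa_0^{-2}-B_\kappa(\phi,\phi)$. As
$\eta\downarrow0$, the last term increases to $\iint b_{\kappa_0}$. This
is positive, possibly infinite, since $\rho<\sigma$ on a nonempty open
set. Hence $q_\kappa[\phi]<0$ for small $\eta$, and
Proposition~\ref{BS} applies.
\end{proof}

The real question is whether the spectrum below $\zeta_0$ is discrete.
For a function $V\ge0$ we introduce the local norms
$$ [V]_n:=\sup\Big\{\int_{I_n}V|f|\,ds:\ f\in H^1(\R),\ q_\lambda[f]\le1\Big\}\,. $$
Testing with $f=(1-\dist(\cdot,I_n))_+$ on one side and using (b) on the
other, we find
\begin{equation}\label{sandwich}
c\,\|V\|_{L^1(I_n)}\le[V]_n\le C\,\|V\|_{L^2(I_n)}\,.
\end{equation}
Our condition of asymptotic straightness reads
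\begin{description}
\item{(s)} $[W]_n\to0$ as $|n|\to\infty$.
\end{description}
It does not depend on the choice of $\lambda$. By Lemma~\ref{geom}(ii)
it is also unchanged if $W$ is replaced by any $W_\kappa$.

We shall localize with the functions
$\chi_n(s)=\min\{1,(2-\rho(s,n))_+\}$, which equal one on $I_n$.

\begin{lemma}\label{ims}
We have $\sum_n\|\chi_nf\|_\h^2\le C\|f\|_\h^2$ for all $f\in H^1(\R)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{geom}(i) there is an $M$ such that at most $M-1$ of the
$\chi_n$ are nonzero at any point. We add
$\chi_\infty=(M-\sum_n\chi_n^2)^{1/2}$ to the family. Summing over the
enlarged family we have $\sum(\chi_n(s)-\chi_n(s'))^2\le C\rho^2$, and
(\ref{q2}) gives
$$ \sum q_\lambda[\chi_nf]=Mq_\lambda[f]+\frac12\iint g_\lambda(\rho)
\sum\big(\chi_n(s)-\chi_n(s')\big)^2\,\overline{f(s')}f(s)\,. $$
The last term is at most $C\|f\|^2$ by Schur's test, and
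$q_\lambda[\chi_\infty f]\ge0$.
\end{proof}

\begin{lemma}\label{necess}
If (s) fails, then $\inf\ess(H)<\zeta_0$.
\end{lemma}
\begin{proof}
There are a $\delta>0$ and, for infinitely many $n$, functions
$0\le h_n\in H^1(\R)$ with $\|h_n\|_\h\le C$ and
$\int_{I_n}W_\lambda h_n\ge2\delta$. By Lemma~\ref{ims} we may replace
$h_n$ by $\chi_nh_n$, so that $h_n\to0$ weakly in $L^2$.

Let $F_n$ be the union of the $I_m$ with $d_{nm}\le R$. By
Lemma~\ref{geom}(i), $\int_{\R\setminus F_n}b_\lambda(s,s')\,ds'\to0$ as
$R\to\infty$, uniformly in $n$ and $s\in I_n$. We can thus fix $R$ so that
$B_\lambda(1_{F_n},h_n)\ge\delta$ for all our $n$. The number of
intervals in $F_n$ is then bounded.

Let $\eta>0$ be small, $\kappa^2=\kappa_0^2+\eta^2<\lambda^2$, and
$\phi_n=\e^{-\eta\,\dist(\cdot,F_n)}$. The right-hand side of
(\ref{slow}) for $\phi_n$ is at most $C\eta$. Since
$b_\kappa\ge b_\lambda$ and $q_\kappa\le q_\lambda$, the functions
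$f_n=\phi_n+th_n$ with $t>0$ satisfy
$$ q_\kappa[f_n]\le C\eta+Ct\eta^{1/2}-2t\delta+Ct^2\,. $$
We choose first $t$ and then $\eta$ so that the right-hand side is
negative. Note that $f_n\to0$ weakly in $L^2$, because
$|\gamma(n)|\to\infty$.

Suppose that the negative spectral subspace of $A_\kappa$ is
finite-dimensional. It is then spanned by eigenvectors $v$. Each of
them is a multiple of $J^*KJv$, so $(v,f_n)_\h\to0$. This implies
$\liminf q_\kappa[f_n]\ge0$, a contradiction. Thus
$N_-(H+\kappa^2)=\infty$. As $H$ is bounded from below,
$\inf\ess(H)\le-\kappa^2$.
\end{proof}

For the converse we first show that the bending term is small at
infinity when one of its two arguments is regular.

\begin{lemma}\label{tail}
Let $0<\kappa\le\lambda$. Then
$|B_\kappa(\phi,f)|\le C\|\phi\|_{H^1}\|f\|_\h$ for $\phi,f\in H^1(\R)$.
If (s) holds and $\phi$ vanishes on $[-R,R]$, then $C$ can be replaced
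by a number $\varepsilon_R$ which tends to zero as $R\to\infty$.
\end{lemma}
\begin{proof}
The first claim follows from
$B_\kappa(\phi,f)=(L_\kappa\phi,f)-q_\kappa(\phi,f)$, because $q_\kappa$
is bounded on $\h$. For the second one put
$$ a_n=\|\chi_nf\|_\h\,,\qquad
\beta_{nm}=\int_{I_n}|f(s)|\int_{I_m}b_\kappa(s,s')\,ds'\,ds\,. $$
We always have $\beta_{nm}\le[W_\kappa]_n\,a_n$, and for $d_{nm}>3$ also
$\beta_{nm}\le C\e^{-\kappa d_{nm}}a_n$. If $d_{nm}$ stays bounded while
$|m|\to\infty$, then $|n|\to\infty$. Using the first bound for bounded
$d_{nm}$ and the second for large $d_{nm}$, we get
$\beta_{nm}\le o(1)\,\e^{-\kappa d_{nm}/2}a_n$ as $|m|\to\infty$,
uniformly in $n$ and $f$. Now
$|B_\kappa(\phi,f)|\le\sum_{n,m}\beta_{nm}\sup_{I_m}|\phi|$, and the
claim follows from Schur's test and Lemma~\ref{ims}.
\end{proof}

\begin{lemma}\label{suff}
If (s) holds, then $\ess(H)=[\zeta_0,\infty)$.
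\end{lemma}
\begin{proof}
\emph{Energies below $\zeta_0$.} By Proposition~\ref{BS} it is enough to
show that for $\kappa_0<\kappa<\lambda$ no number $t\le0$ belongs to
$\ess(A_\kappa)$. Otherwise there are $f_j\in H^1(\R)$ such that
$\|f_j\|_\h=1$, $f_j\to0$ weakly in $\h$, and
$\|(A_\kappa-t)f_j\|_\h\to0$.

Let $P$ be the convolution with an even $C_0^\infty$ mollifier. It maps
$L^2$ boundedly into $H^1$, so
$$ q_\kappa(Pu,f_j)-t\,q_\lambda(Pu,f_j)\to0
\quad\mbox{uniformly for }\|u\|\le1\,. $$
We claim that $B_\kappa(Pu,f_j)$ and $B_\lambda(Pu,f_j)$ also tend to zero
uniformly. Split $u$ into its parts inside and outside $[-R,R]$. By
Lemma~\ref{tail} the contribution of the outer part is uniformly small
for large $R$. The operator $P$ maps the inner parts into a precompact
subset of $H^1$. The functionals $B_\kappa(\cdot,f_j)$ and
$B_\lambda(\cdot,f_j)$ are uniformly bounded on $H^1$ and tend to zero
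pointwise, hence uniformly on that subset. This proves the claim.

It follows that $\|(L_\kappa-tL_\lambda)Pf_j\|\to0$. Since
$L_\kappa-tL_\lambda\ge2\ln(\kappa/\kappa_0)>0$, we get $\|Pf_j\|\to0$.
By (\ref{Ksmooth}), the norm $\|K(I-P)\|=\|(I-P)K\|$ is as small as we
please if the mollifier is narrow enough. Therefore $\|Kf_j\|\to0$, and
(\ref{qK}) gives $q_\kappa[f_j]\to1$. This contradicts
$q_\kappa[f_j]\to t$.

\emph{Energies in $[\zeta_0,0)$.} For $0<\kappa\le\kappa_0$ we have
$0\in\sigma(L_\kappa)$. Take a $\phi\in C_0^\infty(\R)$ with $\|\phi\|=1$
and $\|L_\kappa\phi\|\le\varepsilon$, and put $\phi_n=\phi(\cdot-n)$. Then
$\|\phi_n\|_\h\ge c$, while Lemma~\ref{tail} gives
$\|A_\kappa\phi_n\|_\h\le C\varepsilon$ for large $n$. Thus
$0\in\sigma(A_\kappa)$ and $-\kappa^2\in\sigma(H)$.

\emph{Nonnegative energies.} It suffices to find arbitrarily large balls
disjoint from $\Gamma$, since they support Weyl sequences of $-\Delta$.
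By (\ref{sandwich}) the function $W$ takes arbitrarily small values. By
(\ref{excess}), for each $R\ge3$ there is therefore an $s$ with
$\ell(s,R)\le3R$. Fix $r$ and let $R$ be large. The ball of radius $R$
around $\gamma(s)$ contains $c(R/r)^3$ disjoint balls of radius $2r$. If
$\Gamma$ met all the concentric balls of radius $r$, we would have
$\ell(s,R)\ge cR^3/r^2>3R$.

Hence $\sigma(H)$ contains $[\zeta_0,\infty)$, and so does $\ess(H)$.
\end{proof}

We can now formulate the main result.

\begin{theorem}\label{main}
Let $\gamma:\R\to\R^3$ be any curve parametrized by arc length, and let
$\alpha$ be such that (b) holds. The following conditions are equivalent:
\begin{description}
\item{(i)} $[W]_n\to0$ as $|n|\to\infty$;
\item{(ii)} $\ess(H_{\alpha,\Gamma})=[\zeta_0,\infty)$;
\item{(iii)} $H_{\alpha,\Gamma}$ has no essential spectrum below $\zeta_0$.
\end{description}
If they hold and $\Gamma$ is not a straight line, then
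$\inf\sigma(H_{\alpha,\Gamma})$ is an isolated eigenvalue of finite
multiplicity lying below $\zeta_0$.

These conditions follow from $\int_{I_n}W^2ds\to0$, and they imply
\begin{equation}\label{L1}
\int_{I_n}W\,ds\to0\quad\mathrm{as}\quad|n|\to\infty\,.
\end{equation}
If $\,\limsup_{|n|\to\infty}\|W\|_{L^r(I_n)}<\infty$ for some $r>2$, they
are equivalent to (\ref{L1}).
\end{theorem}
\begin{proof}
The equivalence follows from Lemmas~\ref{necess} and \ref{suff}, and the
existence of the eigenvalue then follows from Lemma~\ref{below}. The
remaining claims are consequences of (\ref{sandwich}) and of H\"older's
interpolation between $L^1$ and $L^r$.
\end{proof}

In particular, a single geometric hypothesis can replace all the
assumptions, including (b).

\begin{corollary}\label{expcor}
Suppose that the integrals $\int_{I_n}(\e^{W/2}-1)\,ds$ are finite and
tend to zero as $|n|\to\infty$. Then for every $\alpha\in\R$ condition
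(b) holds and $\ess(H_{\alpha,\Gamma})=[\zeta_0,\infty)$. Unless $\Gamma$
is a straight line, there is an isolated eigenvalue below $\zeta_0$.
\end{corollary}
\begin{proof}
Lemma~\ref{expint} applies because $\e^{W/2}\le2(\e^{W/2}-1)$ for
$W\ge2$. Theorem~\ref{main} applies because $W^2\le8(\e^{W/2}-1)$.
\end{proof}

The exponents $2$ in the theorem and $1/2$ in the corollary are the best
possible. The examples are constructed in the appendix.

\begin{proposition}\label{sharp}
(i) There is a curve which satisfies (b) for all large $\alpha$, has
$\sup_n\|W\|_{L^2(I_n)}<\infty$ and $\|W\|_{L^r(I_n)}\to0$ for all
$r\in[1,2)$, and yet has $\inf\ess(H_{\alpha,\Gamma})<\zeta_0$ whenever
(b) holds.

(ii) For every $\theta\in(0,1/2)$ there is a curve for which the
integrals $\int_{I_n}(\e^{\theta W}-1)\,ds$ are finite and tend to zero,
but (b) fails for every $\alpha$.
\end{proposition}

\begin{remark}
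{\rm Besides smoothness, the theorem of \cite{EK1} assumes that
$\rho\ge c\sigma$ and that
$$ 1-\frac\rho\sigma\le\frac{C\sigma}{1+\sigma}\,
\big(1+(s^2+s'^2)^\mu\big)^{-1/2}\,,\qquad\mu>\tfrac12\,, $$
in a region around the diagonal outside which $\sigma\ge c(1+|s|)$
a.e. Since $b_1\le(\sigma-\rho)\,\omega_1(\rho)$, these bounds give
$W(s)\le C(1+|s|)^{-\mu}$. Corollary~\ref{expcor} thus contains that
theorem and extends it to every $\mu>0$.}
\end{remark}

\section{The criterion in terms of chords and arcs}\label{chords}

Let us see what (s) means for piecewise smooth curves. We call $\Gamma$
\emph{regular} if there are $c,\theta\in(0,1]$ and $C>0$ such that
\begin{description}
\item{(r1)} $\rho\ge c\min\{\sigma,1\}$;
\item{(r2)} $\R$ is divided into intervals of length at least $c$, on each
of which $|\gamma'(u)-\gamma'(v)|\le C|u-v|^\theta$.
\end{description}
This allows infinitely many corners as well as parallel ends. We shall
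use the identity
\begin{equation}\label{var}
\sigma^2-\rho^2=\frac12\int_s^{s'}\!\!\int_s^{s'}
|\gamma'(u)-\gamma'(v)|^2\,du\,dv\,.
\end{equation}

\begin{theorem}\label{regular}
For a regular curve $W$ is bounded, so (b) holds for all $\alpha$. For
each $\alpha$, the conditions of Theorem~\ref{main} are equivalent to
\begin{equation}\label{chord}
\begin{gathered}
|s_j-s'_j|-|\gamma(s_j)-\gamma(s'_j)|\to0\\
\mbox{whenever $|s_j|\to\infty$ and $|\gamma(s_j)-\gamma(s_j')|$ is bounded.}
\end{gathered}
\end{equation}
\end{theorem}
\begin{proof}
By (r1) the points $\gamma(m)$ are uniformly separated, so the conclusions
of Lemma~\ref{geom}(i) hold. Hence the region $\sigma\ge c$ gives a
bounded contribution to $W$. If $\sigma<c$, at most one division point
$a$ lies between $s$ and $s'$, and (\ref{var}) gives
$$ b_1\le\frac{\sigma^2-\rho^2}{\sigma\rho^2}\le
C\sigma^{2\theta-1}+C\,\frac{|s-a|\,|s'-a|}{\sigma^3}\,. $$
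The second term is present only if there is such a point. Since
$\int_0^\infty xy(x+y)^{-3}dy=1/2$, the function $W$ is bounded. Thus the
conditions of Theorem~\ref{main} are equivalent to (\ref{L1}).

The same estimate shows that the region $\sigma<r$ contributes at most
$C(r^{2\theta}+r)$ to $\int_{I_n}W$. The region $\rho>R$ contributes at
most $C\e^{-R/2}$. The rest has bounded measure, and there
$b_1\le(\sigma-\rho)/(cr)^2$. Hence (\ref{chord}) implies (\ref{L1}).

Conversely, let $\sigma-\rho\ge5\delta$ and $\rho\le R$ at $(s_j,s_j')$,
where $0<\delta\le1$. On the square $|s-s_j|,|s'-s_j'|<\delta$ we then
have $b_1\ge\delta\,\omega_1(R+3)$. For $|s_j|\to\infty$ this contradicts
(\ref{L1}).
\end{proof}

For instance, (\ref{chord}) holds if the ends of $\Gamma$ are $C^2$ with
curvature tending to zero, however slowly, and $\rho\to\infty$ uniformly
as $\sigma\to\infty$. The parabola is an example which violates
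$\rho\ge c\sigma$.

For curves with straight ends, (\ref{chord}) is also necessary for the
existence of bound states at all couplings. Planar guides with parallel
ends were studied in \cite{ES}.

\begin{proposition}\label{U}
Let a regular curve, not a straight line, consist of a finite arc and two
halflines. If the halflines point in different directions, there is an
isolated eigenvalue below $\zeta_0$ for every $\alpha$. If they point in
the same direction, then $\sigma(H_{\alpha,\Gamma})$ is a halfline for
all large $\alpha$.
\end{proposition}
\begin{proof}
In the first case (\ref{chord}) holds. In the second we may take the
halflines to be $\{(x,0,0)\}$ and $\{(x,d,0)\}$ with $x\ge0$, joined by
an arc of length $l$. Let $K_0$ be the Macdonald function, and recall that
$$ \int_\R g_\kappa\big(\sqrt{d^2+u^2}\big)\,\e^{-ipu}du
=2K_0\big(d\sqrt{p^2+\kappa^2}\big)\,. $$

We claim that $W_\kappa\le2K_0(\kappa d)$ for small $\kappa$. At a point
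of a halfline with $x\ge10\,l$ we have
$$ W_\kappa\le2K_0(\kappa d)+l\,g_\kappa(x-l)-\int_x^\infty g_\kappa(u)\,du\,. $$
The integral exceeds $2l\,g_\kappa(x+2l)$, which is at least
$l\,g_\kappa(x-l)$ if $\e^{-3\kappa l}\ge2/3$. At the remaining points
$\ell(s,R)-2R\le C$ for all $R$. There (\ref{excess}) gives
$W_\kappa\le2W+C$ uniformly in $\kappa$, whereas $K_0(\kappa d)\to\infty$
as $\kappa\to0$. This proves the claim.

The increasing function $z(t)=2\ln(t/\kappa_0)-2K_0(td)$ has one zero
$\kappa_1$, and $\kappa_1\to0$ as $\alpha\to\infty$. For large $\alpha$,
formula (\ref{q2}) therefore gives $q_{\kappa_1}\ge0$, that is,
$H\ge-\kappa_1^2$.

Let $\kappa\le\kappa_1$ and $\phi\in C_0^\infty(\R)$, and let $f_n$ equal
$\phi(x-n)$ on both halflines and zero on the arc. The operator associated
with $q_\kappa$ in $L^2(\R)$ maps $f_n$ to a function which equals
$z(\sqrt{p^2+\kappa^2})\,\phi(\cdot-n)$ on each halfline and tends to zero
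uniformly on the arc. This multiplier has a real zero, so
$0\in\sigma(A_\kappa)$ as in Lemma~\ref{suff}. Since also
$[0,\infty)\subset\sigma(H)$, we get $\sigma(H)=[-\kappa_1^2,\infty)$.
\end{proof}

\section{The number of bound states}\label{number}

In this section we assume (r1) together with
\begin{description}
\item{(r3)} $\rho/\ln\sigma\to\infty$ uniformly as $\sigma\to\infty$.
\end{description}
Both follow from the chord--arc bound of \cite{EK1}. They imply that for
$\sigma\ge1$ the quantities $b_\kappa$ and $\omega_\kappa(\rho)$ are
$\mathcal{O}(\sigma^{-j})$ for every $j$. For $E\ge0$ put
$$ U=\kappa_0^2\,W_{\kappa_0}\,,\qquad N(E)=N_-(H-\zeta_0+E)\,,\qquad
n_t(E)=N_-(p^2-tU+E)\,. $$

\begin{theorem}\label{count}
Assume (r1) and (r3), and let $W$ be bounded and tend to zero at infinity.
\begin{description}
\item{(i)} For each $\varepsilon\in(0,1)$ there is a $C$ such that
$$ n_{1-\varepsilon}(E)-C\le N(E)\le n_{1+\varepsilon}(E)+C
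\quad\mbox{for all }E>0\,. $$
\item{(ii)} If $U(s)=\mathcal{O}(|s|^{-1})$, then $H$ has finitely many
eigenvalues below $\zeta_0$ if and only if $-d^2/ds^2-U$ has finitely many
negative eigenvalues.
\end{description}
\end{theorem}
\begin{proof}
We use Dirichlet decoupling at $\pm R$. It shows that the counting function
of a one-dimensional Schr\"odinger operator with a bounded potential is
determined by the region $|s|>R$, up to an error bounded uniformly in $E$.
Let $\kappa^2=\kappa_0^2+E$, so that $N(E)=N_-(q_\kappa)$.

\emph{The lower bound.} Put
$m(u)=\kappa_0^2\iint_{s<u<s'}\sigma\,b_{\kappa_0}\,ds\,ds'$. The part
$\sigma\le T$ of this integral is at most $T\int_{u-T}^uU$, and the rest is
$\mathcal{O}(T^{-1})$. Hence $m$ is bounded and vanishes at infinity. The
same is true of $\nu_{\kappa_0}$ by Lemma~\ref{geom}(ii). From (\ref{q1}),
(\ref{Wdiff}), (\ref{slow}) and
$|f(s)-f(s')|^2\le\sigma\,|\int_s^{s'}|f'|^2|$ we get, for $E\ge0$,
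\begin{equation}\label{lower}
\kappa_0^2\,q_\kappa[f]\le\int\Big((1+m)|f'|^2
+E\big(1+\tfrac12\kappa_0^2\nu_{\kappa_0}\big)|f|^2-U|f|^2\Big)\,.
\end{equation}
If $f$ is supported in $|s|>R$ with $R$ large, the right-hand side is at
most $(1+\varepsilon)$ times the form of $p^2-(1-\varepsilon)U+E$. This
gives the first inequality in (i).

\emph{The upper bound.} Write $w=W_{\kappa_0}$. By (\ref{q1}) we have
$q_\kappa\ge L_\kappa-w$, so
$N(E)\le N_-(I-w^{1/2}L_\kappa^{-1}w^{1/2})$. The inequality
$1/\ln(1+x)\le1/x+1/2$ gives
$$ L_\kappa^{-1}\le\frac{\kappa_0^2}{p^2+E}+Y\,,\qquad
Y:=\min\Big\{\frac12,\ \frac1{\ln(1+p^2/\kappa_0^2)}\Big\}\,. $$
Choose $R$ so that $w\le1/2$ for $|s|>R$. Let $w_0$ and $w_1$ be the parts
of $w^{1/2}$ inside and outside $[-R,R]$. Then
$$ w^{1/2}Yw^{1/2}\le2w_0Yw_0+2w_1Yw_1\le2w_0Yw_0+w_1^2\,, $$
and $w_0Yw_0$ is compact in $L^2(-R,R)$. Consequently
$w^{1/2}Yw^{1/2}\le y+F$, where $F$ has finite rank and does not depend on
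$E$, and the function $y$ equals $1/2$ on $[-R,R]$ and $w$ elsewhere. By the
Birman--Schwinger principle,
$$ N(E)\le\mathrm{rank}\,F+N_-\Big(p^2+E-\frac{U}{1-y}\Big)\,. $$
Decoupling now yields
\begin{equation}\label{upper}
N(E)\le C+N_-\big(p^2+E-U-2\kappa_0^{-2}U^2\big)\,.
\end{equation}
As $U$ vanishes at infinity, this completes the proof of (i).

\emph{Proof of (ii).} We argue near $+\infty$; the other end is treated in
the same way. Let $a=1$ or $a=1+m$, and suppose that the form
$\int(a|f'|^2-U|f|^2)$ has finite $N_-$. It is then nonnegative on functions
supported far enough to the right. By Sturm's theory the equation
$-(au')'=Uu$ has a solution which is positive near infinity. We may assume
that $\int^\infty u^{-2}<\infty$, replacing $u$ by $u\int^s(au^2)^{-1}$ if
necessary. The function $au'$ is nonincreasing, and it is nonnegative because
$u$ stays positive. Hence $u'$ is bounded and $Uu$ is integrable. For $f=uv$
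with compact support in $(R,\infty)$, $R$ large, we have
\begin{equation}\label{gs}
\int\big(a|f'|^2-U|f|^2\big)=\int au^2|v'|^2\,,\qquad
\sup|v|^2\le\int_R^\infty u^{-2}\int u^2|v'|^2\,.
\end{equation}

Suppose that $n_1(0)<\infty$, and take $a=1$. Since $u=\mathcal{O}(s)$, the
function $Uu$ is bounded as well as integrable, so $\int^\infty U^2u^2<\infty$.
By (\ref{gs}) the form of $p^2-U-2\kappa_0^{-2}U^2$ is nonnegative on
$C_0^\infty(R,\infty)$ for large $R$. Then (\ref{upper}) gives $N(0)<\infty$.

Conversely, let $N(0)<\infty$. By (\ref{lower}) with $E=0$ we may take
$a=1+m$. A trapezoidal trial function gives
$\int_{T<|s|<2T}U=\mathcal{O}(T^{-1})$. Splitting at $\sigma=T^{1/4}$, we find
that the integral of $\sigma^2b_{\kappa_0}$ over $T<|s|<2T$, $s'\in\R$, is
$\mathcal{O}(T^{-1/2})$. Summation over dyadic $T$ shows that
$\int m=\frac12\kappa_0^2\iint\sigma^2b_{\kappa_0}<\infty$. Now (\ref{gs}) gives
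$$ \int\big(|f'|^2-U|f|^2\big)\ge\int(1-m)\,u^2|v'|^2
-2\sup|v|^2\int_R^\infty m\,u'^2\ \ge\ 0 $$
for large $R$. Therefore $n_1(0)<\infty$.
\end{proof}

For smooth curves $U$ can be computed asymptotically. We need the function
$$ \Phi(x)=\frac{2}{x^4}\big[(1+x^2)\ln(1+x^2)-x^2\big]
=2\int_0^1\frac{1-u}{1+ux^2}\,du\,, $$
which decreases from $\Phi(0)=1$ to zero as $|x|$ grows.

\begin{corollary}\label{curv}
Let $\gamma\in C^2$ satisfy (r1) and (r3), and let $k=|\gamma''|$.
\begin{description}
\item{(i)} If $k(s)\le1/|s|$ for large $|s|$, the discrete spectrum is finite
for every $\alpha$.
\item{(ii)} Let $\gamma\in C^3$ and $0<\beta\le1$. Suppose that, as
$|s|\to\infty$, we have $|s|^\beta k(s)\to k_\infty>0$ and the torsion tends
to $\tau\in\R$. Put $a=\frac14k_\infty^2\,\Phi(\tau/\kappa_0)$. Then
\begin{align*}
\lim_{E\downarrow0}E^{\frac1{2\beta}-\frac12}N(E)&=
\frac{a^{1/2\beta}}{\pi\beta}\,\mathrm{B}\Big(\frac32,\frac1{2\beta}-\frac12\Big)
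&&\mbox{if }\beta<1\,,\\
\lim_{E\downarrow0}\frac{N(E)}{|\ln E|}&=\frac1\pi\Big(a-\frac14\Big)_+^{1/2}
&&\mbox{if }\beta=1\,,
\end{align*}
where $\mathrm{B}$ is Euler's beta function. If $\beta=1$ and $a<1/4$, the
discrete spectrum is finite.
\end{description}
\end{corollary}
\begin{proof}
The curve is regular, so $W$ is bounded. We drop the index $\kappa_0$ from
$b$, $g$ and $\omega$.

(i) The region $\sigma>|s|^{1/2}$ contributes $\mathcal{O}(|s|^{-3})$ to
$U(s)$. In its complement (\ref{var}) gives
$$ \sigma^2-\rho^2\le\big(1+\mathcal{O}(|s|^{-1/2})\big)\,\frac{\sigma^4}{12s^2}\,. $$
In particular $\sigma-\rho$ and $1-\rho/\sigma$ are $\mathcal{O}(|s|^{-1/2})$, and
$$ b\le\omega(\rho)\,\frac{\sigma^2-\rho^2}{\sigma+\rho}
\le\big(1+\mathcal{O}(|s|^{-1/2})\big)\,\frac{\omega(\sigma)\,\sigma^3}{24s^2}\,. $$
Since $2\int_0^\infty\omega(\sigma)\sigma^3d\sigma=6/\kappa_0^2$, for large $|s|$
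we obtain
$$ U(s)\le\frac1{4s^2}+\mathcal{O}(|s|^{-5/2})
\le\frac1{4s^2}+\frac1{4s^2\ln^2|s|}\,. $$
The zero-energy equation with the last potential has the positive solution
$(|s|\ln|s|)^{1/2}$. Hence $n_1(0)<\infty$, and Theorem~\ref{count}(ii) applies.

(ii) Formulae with $\tau=0$ are understood as limits. By the Frenet equations,
on a distant arc of bounded length the principal normal asymptotically rotates
in a fixed plane with angular velocity $\tau$. Therefore
$$ \frac{|\gamma'(s+u)-\gamma'(s+v)|^2}{k(s)^2}\to
\frac{2-2\cos\tau(u-v)}{\tau^2}\quad\mathrm{as}\quad|s|\to\infty\,, $$
locally uniformly in $u,v$. For fixed $s'-s$, identity (\ref{var}) then gives
$$ \frac{b(s,s')}{k(s)^2}\to\frac{\omega(\sigma)}{2\sigma}\,
\frac{\tau^2\sigma^2-2+2\cos\tau\sigma}{\tau^4}\,. $$
For $\sigma\le|s|/2$ the left-hand side is at most $C\omega(\rho)\sigma^3$,
which has an integrable majorant by (r1) and (r3). The region $\sigma>|s|/2$
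is negligible. Thus $U(s)/k(s)^2\to\kappa_0^2\tau^{-4}Z(\tau)$, where
$$ Z(\tau)=\int_0^\infty\frac{\omega(\sigma)}{\sigma}\,
(\tau^2\sigma^2-2+2\cos\tau\sigma)\,d\sigma\,. $$
Differentiating and integrating by parts, we get
$$ Z'(\tau)=2\tau\int_0^\infty g(\sigma)(1-\cos\tau\sigma)\,d\sigma
=\tau\ln(1+\tau^2/\kappa_0^2)\,. $$
It follows that $\kappa_0^2\tau^{-4}Z(\tau)=\frac14\Phi(\tau/\kappa_0)$, and so
$|s|^{2\beta}U(s)\to a$.

For any bounded $U$ with this behaviour, the assertions of (ii) are known to
hold with $N_-(p^2-U+E)$ in place of $N(E)$; see \cite[Lemma~4.9]{BKRS}, the
case $\beta=1$ being due to Kirsch and Simon \cite{KS}. We apply this to
$(1\pm\varepsilon)U$, use Theorem~\ref{count}(i), and let $\varepsilon\to0$.
\end{proof}

\begin{remark}
{\rm At large distances the effective potential is thus
$-\frac14\Phi(\tau/\kappa_0)k^2$. As $\alpha\to-\infty$ it turns into the
potential $-\frac14k^2$ of \cite{EK2}, in which torsion is invisible. Let
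$\beta=1$, $k_\infty>1$ and $\tau\ne0$. The equation
$k_\infty^2\Phi(\tau/\kappa_0)=1$ then determines a critical coupling
$\alpha_c$. The discrete spectrum is infinite for $\alpha<\alpha_c$, and it is
finite and nonempty for $\alpha>\alpha_c$. An example is the Lipschitz graph
$$ x\mapsto\Big(x,\ \frac{k_\infty\cos\tau x}{\tau^2\sqrt{1+x^2}},\
\frac{k_\infty\sin\tau x}{\tau^2\sqrt{1+x^2}}\Big)\,. $$
It also shows that the constant one in Corollary~\ref{curv}(i) cannot be
increased.}
\end{remark}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: proof of Proposition~\ref{sharp}}

We attach teeth to the first coordinate axis, all in one halfplane. A tooth of
height $r$ and width $d$ replaces a segment of length $d$ by the other three
sides of a $d\times r$ rectangle. For each $n\ge n_0$, with $n_0$ large, put
$r=\e^{-n}$ and $\Lambda=2\ln(1/r)$. The $n$-th group of teeth of height $r$ is
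placed on $[3n,3n+1]$ as follows.
\begin{description}
\item{(i)} The teeth have width $d=r^2$ and fill the interval with period
$r\Lambda^2$.
\item{(ii)} There is one tooth, of width $d=r^a$, where $a>2$ and
$2\theta(a-1)<1$.
\end{description}
The total length $\delta_n$ of the group is comparable to $\Lambda^{-2}$ in the
first case and to $r$ in the second. We call a tooth \emph{near} to a point of
$\Gamma$ if their distance is at most $r$. Each point has at most one near
tooth. Let $E_n$ be the set of parameters of the points with a near tooth in
the $n$-th group. It consists of one interval of length at most $5r$ per tooth.

\emph{An upper bound on $W$.} We claim that
\begin{equation}\label{Wcomb}
W\le\sum_n2\ln(r/d)\,1_{E_n}+\widetilde W\,,\qquad
0\le\widetilde W\le C\,,\qquad\int_{I_m}\widetilde W\to0\,.
\end{equation}
We split the length $\ell(s,R)$ in (\ref{excess}). Each tooth which is not near
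to $x=\gamma(s)$ contributes to $W(s)$ at most $3r\,g_1(\dist)$, where $\dist>r$
is its distance from $x$. The groups at distance at least one from $x$ give a
bounded sum which vanishes at infinity, because $\delta_n\to0$. At most one
group remains. Its two closest teeth, if not near, give at most $3r/\dist\le3$
each, and the integral of this bound over a unit interval is
$\mathcal{O}(\delta_n\Lambda)=o(1)$. Its other teeth, present only in case (i),
give at most $C\Lambda^{-2}\sum_{j\le1/r}j^{-1}\le C/\Lambda$.

It remains to estimate $\int(\ell_0(R)-2R)\,\omega_1(R)\,dR$, where $\ell_0$
counts the pieces of the axis and the near tooth. If there is no near tooth,
this integral is nonpositive. Otherwise let $y\in[0,r]$ be the height of $x$,
and use $\omega_1\le R^{-2}$ in three ranges.
\begin{itemize}
\item For $R<d/2$ the ball meets at most two segments, which form a right angle
at some distance $t$ from $x$. Then $\ell_0-2R\le t\,1_{R>t}$, which contributes
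at most $1$.
\item For $d/2\le R\le r$ each vertical side gives at most $R+\min\{y,R\}$, and
the axis at most $2R\,1_{R>y}$. Thus $\ell_0-2R\le2R+d+2y\,1_{R>y}$, which
contributes at most $2\ln(r/d)+C$.
\item For $R>r$ we have $\ell_0-2R\le3r$, which contributes at most $3$.
\end{itemize}
Since $|E_n|\to0$, this proves (\ref{Wcomb}). The integrability properties
stated in the proposition follow, because $|E_n|\le C\Lambda^{-2}$ and
$2\ln(r/d)=\Lambda$ in case (i), while
$|E_n|(r/d)^{2\theta}\le Cr^{1-2\theta(a-1)}$ in case (ii).

\emph{A trial function.} Fix a nonzero $\chi\in C_0^\infty(0,1)$ with
$0\le\chi\le1$. Let $h$ equal $\chi(y/r)$ at height $y$ on all the vertical
sides of the $n$-th group, and zero elsewhere. Then $\|h\|^2$ is comparable to
$\delta_n$ and $\|h'\|\le C\|h\|/r$. For any fixed $\kappa$, Jensen's inequality
gives $(L_\kappa h,h)\le(\Lambda+C)\|h\|^2$.

In $B_\kappa(h,h)$ we keep only the pairs of points on opposite sides of the
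same tooth. For such pairs in the support of $h$ we have $\sigma\ge cr$, so
$b_\kappa\ge\rho^{-1}-C/r$. Moreover, for $y/r\in\mathrm{supp}\,\chi$,
$$ \int_0^r\frac{\chi(y'/r)\,dy'}{\sqrt{(y-y')^2+d^2}}
\ge2\ln(r/d)\,\chi(y/r)-C\,. $$
Consequently
\begin{equation}\label{trial}
\begin{gathered}
B_\kappa(h,h)\ge\big(2\ln(r/d)-C\big)\|h\|^2\,,\\
q_\kappa[h]\le\big(\Lambda-2\ln(r/d)+C\big)\|h\|^2\,.
\end{gathered}
\end{equation}

In case (ii) the last bracket equals $(2-a)\Lambda+C$ and tends to $-\infty$.
Thus (b) fails for all $\alpha$ and $\lambda$, as claimed.

In case (i) suppose that (b) holds. By (\ref{trial}) we have
$\|h\|_\h\le C/\Lambda$ and $\int Wh\ge B_1(h,h)\ge c/\Lambda$. The support of
$h$ meets at most three of the intervals $I_m$. Hence (s) fails, and
$\inf\ess(H)<\zeta_0$ by Lemma~\ref{necess}.

\emph{Semiboundedness in case (i).} We first show that
\begin{equation}\label{one}
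\Lambda\,1_{E_n}\le\ln(1+p^2)+M
\end{equation}
with an $M\ge1$ independent of $n$. Put $\varphi(t)=(M+\ln(1+t^2))^{-1}$. Then
(\ref{one}) is equivalent to $(\varphi(p)f,f)\le1/\Lambda$ for all normalized
$f$ supported in $E_n$.

The kernel $t\,\e^{-t\sigma}$ has the symbol $2t^2/(t^2+p^2)$, which is at least
one for $|p|\le t$. The intervals forming $E_n$ have length at most $5r$ and
period at least $r\Lambda^2$. Schur's test on $E_n$ therefore gives
$\int_{|p|\le t}|\hat f|^2\le C(rt+\Lambda^{-2})$. Using
$t|\varphi'(t)|\le2\varphi(t)^2$, we obtain
\begin{align*}
(\varphi(p)f,f)&\le\varphi(1/r)+C\int_0^{1/r}(rt+\Lambda^{-2})\,|\varphi'(t)|\,dt\\
&\le\frac1{M+\Lambda}+\frac C{\Lambda^2}+Cr\int_0^{1/r}\varphi(t)^2dt
\ \le\ \frac1{M+\Lambda}+\frac{C_0}{\Lambda^2}\,.
\end{align*}
In the last step we split the integral at $t=r^{-1/2}$. The constant $C_0$
depends on neither $n$ nor $M\ge1$. Take $M=\max\{1,2C_0\}$. For $\Lambda\ge M$
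the right-hand side is at most $1/\Lambda$, and for $\Lambda\le M$ inequality
(\ref{one}) is trivial.

Finally, choose a uniformly Lipschitz quadratic partition of unity on $\R$, of
bounded overlap, each member of which meets at most one $E_n$. Localization of
$\ln(1+p^2)$, as in the proof of Lemma~\ref{ims} with $\rho=\sigma$, produces a
bounded error. Together with (\ref{Wcomb}) and (\ref{one}) this gives
$W\le\ln(1+p^2)+C$. Hence $q_1[f]\ge-(2\ln\kappa_0+C)\|f\|^2$ with $C$
independent of $\alpha$, and (b) holds with $\lambda=1$ for all large $\alpha$.
\ \rule{0.5em}{0.5em}

\end{document}
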